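# Periods of skew morphisms of finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite abelian groups all of whose skew morphisms are smooth. This extends the theorem of Hu, Kovács and Kwon, and of Bachratý, on cyclic groups, and solves the three problems posed by Hu, Kovács and Kwon. More generally, for every finite abelian group we determine the least common multiple of the periods of its skew morphisms.

## 1. Introduction

All groups are finite. A *skew morphism* of a group $A$ [11] is a permutation $\sigma$ of $A$ that fixes $1$ and has a *power function* $\pi:A\to\mathbb Z_{|\sigma|}$ with
$$\sigma(aa')=\sigma(a)\,\sigma^{\pi(a)}(a')\qquad(a,a'\in A).$$
Its *period* $\omega(\sigma)$, introduced by Bachratý and Jajcay [2], is the least $t\ge1$ with $\pi\circ\sigma^t=\pi$. It is *smooth*, or *coset-preserving*, if $\omega(\sigma)=1$.

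### Previous results

Hu, Kovács and Kwon [8, Theorem 1.1], and independently Bachratý [1], proved that every skew morphism of $\mathbb Z_n$ is smooth if and only if $n=2^en_1$ with $e\le4$ and $n_1$ odd and square-free.

For non-cyclic abelian groups, [8, Theorem 1.2] gives necessary conditions: the odd part of the order is square-free, and there is no direct factor $\mathbb Z_{2^e}$ with $e\ge5$. In the other direction, Conder, Jajcay and Tucker [4] showed that all skew morphisms of an elementary abelian $2$-group are automorphisms. Three problems are posed in [8].

1. Classify the non-cyclic abelian groups with only smooth skew morphisms.
2. Determine the abelian $2$-groups with this property.
3. Decide whether the direct product of such a $2$-group with a cyclic group of odd square-free order again has the property.

Related work classifies the skew morphisms of $\mathbb Z_p^2$ [4] and of $\mathbb Z_{p^e}$ for odd $p$ [12], as well as certain skew morphisms of cyclic groups of period at most $2$ [7, 9]. Skew product groups of abelian $p$-groups are studied in [5, 6]. To my knowledge, the three problems have remained open.

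### New results

**Theorem A.** *Every skew morphism of a finite abelian group $A$ is smooth if and only if $A\cong P\times\mathbb Z_n$, where $n$ is odd and square-free and $P$ is one of*
$$\mathbb Z_4^{\,\alpha}\times\mathbb Z_2^{\,\beta},\qquad \mathbb Z_8\times\mathbb Z_2^{\,\beta},\qquad \mathbb Z_{16}\qquad(\alpha,\beta\ge0).$$

This solves Problems 1 and 2 and answers Problem 3 affirmatively. It also shows that the necessary conditions of [8] are not sufficient. The smallest examples are $\mathbb Z_8\times\mathbb Z_4$ and $\mathbb Z_{16}\times\mathbb Z_2$.

Theorem A is a special case of an exact formula for
$$\Omega(A)=\operatorname{lcm}\{\omega(\sigma):\sigma\text{ is a skew morphism of }A\}.$$
For a prime $p$ dividing $|A|$, write the Sylow $p$-subgroup as
$$A_p\cong\mathbb Z_{p^e}\times\mathbb Z_{p^f}\times\cdots,\qquad e\ge f\ge\cdots,$$
with $f=0$ if $A_p$ is cyclic. Let $\phi$ be Euler's function. For odd $p$ put
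$$
w_p(A)=\begin{cases}
\phi(p^e)&\text{if } f=e,\\
\phi(p^e)&\text{if } e\ge2\text{ and }\gcd(p-1,|A|)>1,\\
\phi(p^{e-1})&\text{otherwise.}
\end{cases}
$$
For $p=2$ put
$$
w_2(A)=\begin{cases}
2^{\max(0,\,e-4)}&\text{if } f=0,\\
2&\text{if } e=3\text{ and } f\ge2,\\
2^{\max(0,\,e-3)}&\text{otherwise.}
\end{cases}
$$

**Theorem B.** *For every finite abelian group $A$,*
$$\Omega(A)=\operatorname{lcm}\{w_p(A):p\text{ is a prime dividing }|A|\}.$$
*If $A$ is a non-trivial $p$-group, then $w_p(A)$ is the largest period of a skew morphism of $A$.*

For every $t\ge1$, Theorem B therefore classifies the abelian groups all of whose skew morphisms satisfy $\pi\circ\sigma^t=\pi$. The theorem of [1, 8] is the case where $t=1$ and $A$ is cyclic. To my knowledge the formula is new even for general cyclic groups, although its values for $\mathbb Z_{p^e}$ ($p$ odd) and $\mathbb Z_p^2$ can be extracted from [12] and [4].

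Sections 2–4 prove the upper bound, and Section 5 gives matching constructions. Beyond textbook facts, we use only Itô's theorem [10]: *a product of two abelian subgroups has abelian derived subgroup*. No computer calculation is needed.

### Notation and an arithmetic lemma

We write $x_p$ for the $p$-part of a group element $x$, and $v_p$ for the $p$-adic valuation. Put
$$N_n(u)=1+u+\dots+u^{n-1},\qquad N_0(u)=0,\qquad M_n(u)=\sum_{i=0}^{n-1}N_i(u).$$

**Lemma 1.** *Let $u$ be an integer and let $n\ge1$.*

*(a) If $p$ is odd and $u\equiv1\pmod p$, or if $p=2$ and $u\equiv1\pmod4$, then $v_p(N_n(u))=v_p(n)$.*

*(b) If $u$ is odd and $n$ is even, then $v_2(M_n(u))=v_2(n)-1$.*

*Proof.* Part (a) is the lifting-the-exponent lemma.

For (b), the identity $N_{2r}=(1+u^r)N_r$ gives $v_2(N_r)\ge v_2(r)$ for all $r\ge 1$. Summing $N_{i+r}=N_i+u^iN_r$ over $0\le i<r$ gives
$$M_{2r}=2M_r+N_r^2.$$
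If $r$ is odd, then $N_r$ is odd, and so is $M_{2r}$. If $v_2(r)=t\ge1$, then by induction $v_2(2M_r)=t<2t\le v_2(N_r^2)$. Hence $v_2(M_{2r})=t$. ∎

## 2. The period is the order of an automorphism of a cyclic group

In Sections 2–4, $\sigma$ is a skew morphism of an abelian group $A$.

Identify $A$ with its left regular representation. Write $y$ for $\sigma$ regarded as an element of $\operatorname{Sym}(A)$, and let $Y=\langle y\rangle$. The defining identity becomes
$$ya=\sigma(a)y^{\pi(a)}.$$
Thus $G=AY$ is a transitive permutation group with point stabilizer $Y$. In particular, $A\cap Y=1$ and $Y$ contains no non-trivial normal subgroup of $G$. Since $A$ is regular and abelian, $C_G(A)=A$.

By Itô's theorem, $D=G'$ is abelian. We regard $D$ as an additively written $\mathbb ZG$-module, with $g\cdot x=gxg^{-1}$. A dot denotes this action, while juxtaposition of group elements denotes their product in $G$. The action factors through $G/D$, so all these operators commute. For $x\in D$ and $g\in G$,
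$$(xg)^n=\bigl(N_n(g)\cdot x\bigr)\,g^n.\tag{1}$$

The subgroup $D_0=D\cap A$ is the set of fixed points of $A$ on $D$, so it is a submodule. Put
$$V=D/D_0,\qquad m=|V|.$$

Define $\delta:G\to D$ by $\delta(g)=gyg^{-1}y^{-1}$. Direct calculation gives
$$\delta(gg')=\delta(g)+g\cdot\delta(g'),\qquad \delta(y^n)=0,\qquad \delta(x)=(1-y)\cdot x\quad(x\in D).\tag{2}$$
Hence $\delta(G)=\delta(A)$, and the subgroup generated by this set is normal in $G$. Modulo that subgroup, $y$ is central, so the quotient is abelian. Therefore
$$\delta(A)\text{ generates }D.\tag{3}$$

**Lemma 2.** *The period $\omega(\sigma)$ is the order of the automorphism of $V$ induced by $y$.*

*Proof.* Let $a,a'\in A$ and put $g=aa'^{-1}$. Then
$$ygy^{-1}=\sigma(a)\,y^{\pi(a)-\pi(a')}\,\sigma(a')^{-1}.$$
So $\pi(a)=\pi(a')$ if and only if $ygy^{-1}\in A$, which holds if and only if $\delta(g)\in D_0$. Since $\delta(a)=\delta(a')+a'\cdot\delta(g)$, we obtain
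$$\pi(a)=\pi(a')\iff\delta(a)\equiv\delta(a')\pmod{D_0}.$$
By (2), $\delta(\sigma(a))=\delta(ya)=y\cdot\delta(a)$. Thus $\pi\circ\sigma^t=\pi$ if and only if $y^t$ fixes every $\delta(a)$ modulo $D_0$. Now apply (3). ∎

We have $DA=A(DA\cap Y)$ and $|DA:A|=m$. Hence $DA\cap Y=\langle y^k\rangle$ has order $m$, where $k=|Y|/m$. Fix a decomposition
$$y^k=db,\qquad d\in D,\quad b\in A.$$
By (1), $y^{kn}=(N_n(b)\cdot d)\,b^n$. The cosets $y^{kn}A$ with $0\le n<m$ are distinct, so the elements $N_n(b)\cdot d$ represent all of $V$. Writing $\bar d=d+D_0$, this says that
$$T:v\mapsto b\cdot v+\bar d\quad\text{permutes $V$ in a single cycle.}\tag{4}$$

We also have
$$N_m(b)\cdot d=b^{-m},\qquad \delta(b)=(y-1)\cdot d,\qquad (a-1)\cdot d=N_k(y)\cdot\delta(a)\quad(a\in A).\tag{5}$$
The first identity expresses $y^{km}=1$, and the second expresses $\delta(db)=0$. For the third, compare
$$ay^ka^{-1}=(a\cdot d)\,b=\bigl((a-1)\cdot d\bigr)y^k$$
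with
$$ay^ka^{-1}=(\delta(a)y)^k=\bigl(N_k(y)\cdot\delta(a)\bigr)y^k.$$

The cyclicity in the next lemma is a special case of a theorem of Conder and Isaacs [3]. We include a short proof in our setting.

**Lemma 3.** *The group $V$ is cyclic, generated by $\bar d$.*

*Proof.* Suppose that $E=V/pV$ has dimension $n\ge2$ for some prime $p$. By (4), $T$ induces an element $\tau$ of order $p^n$ in $\operatorname{AGL}_n(p)\le\operatorname{GL}_{n+1}(p)$. This matrix is unipotent, so $(\tau-1)^{n+1}=0$. On the other hand,
$$(\tau-1)^{p^{n-1}}=\tau^{p^{n-1}}-1\ne0.$$
Hence $p^{n-1}\le n$, which forces $p=n=2$.

Since $\tau$ has order $4$, the element $b$ acts on $E$ as an involution. An involution generates its own centralizer in $\operatorname{GL}_2(2)$, so $G$ induces a group of order $2$ on $E$. As $y^k$ acts like $b$, the integer $k$ is odd.

Now $G$ acts trivially on $E/((b-1)\cdot E)\cong\mathbb Z_2$. The third identity in (5) shows that every $\delta(a)$ vanishes in this quotient, contradicting (3).

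So $V$ is cyclic. Its subgroup $\langle\bar d\rangle$ is then $T$-invariant, and equals $V$ by (4). ∎

## 3. One prime at a time

Fix a prime $p\mid m$, and let $q=p^j$ be the largest power of $p$ dividing $m$. By Lemma 3 there is a homomorphism
$$\mu:D\to\mathbb Z_q,\qquad\mu(D_0)=0,\quad\mu(d)=1.$$
Its restriction to the Sylow $p$-subgroup $D_p$ has kernel $D_p\cap A$. Define the homomorphism $\chi:G\to\mathbb Z_q^\times$ by $\mu(g\cdot x)=\chi(g)\mu(x)$. It is trivial on $D$.

Let $s$ be a positive integer representing $\chi(y)$, and let $o_p$ be the multiplicative order of $s$ modulo $q$. Lemmas 2 and 3 give
$$\omega(\sigma)=\operatorname{lcm}\{o_p:p\mid m\}.\tag{6}$$

Put $\lambda=\mu\circ\delta:G\to\mathbb Z_q$ and $c=N_k(s)$. Applying $\mu$ to (2) and (5), we obtain, for $g,g'\in G$, $x\in D$ and $a\in A$,
$$\lambda(gg')=\lambda(g)+\chi(g)\lambda(g'),\qquad\lambda(g^n)=N_n(\chi(g))\lambda(g),\qquad\lambda(x)=(1-s)\mu(x),\tag{7}$$
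$$\chi(a)=1+c\lambda(a),\qquad\lambda(b)=s-1.\tag{8}$$
Since $\chi(b)=s^k$, statement (4) shows that $v\mapsto s^kv+1$ has no fixed point on $\mathbb Z_p$. Hence
$$c(s-1)=s^k-1\equiv0\pmod p.\tag{9}$$

By (3), we can choose $a_0\in A$ such that $\lambda(a_0)$ is a unit. We note two consequences of (8).

* If $p=2$, then $c$ is even, because $\chi(a_0)=1+c\lambda(a_0)$ is a unit.
* If $p\mid c$, then $\lambda$ modulo $p$ restricts to a non-zero homomorphism $A\to\mathbb Z_p$. In this case we can and do choose $a_0\in A_p$.

**Lemma 4.** *There is an element $z\in D_p$ of order $q$ such that*
$$(a-1)\cdot x=\lambda(a)\mu(x)z\qquad(a\in A,\ x\in D_p).\tag{10}$$
*Moreover, $\mu(z)=c$, and $g\cdot z=\chi(g)z$ for all $g\in G$.*

*Proof.* Put $z_a=(a-1)\cdot d_p$. The operator $a-1$ kills $D_p\cap A$, and $D_p/(D_p\cap A)$ is cyclic of order $q$, generated by the image of $d_p$. Therefore
$$qz_a=0,\qquad (a-1)\cdot x=\mu(x)z_a\quad(x\in D_p).$$
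From $\delta(aa_0)=\delta(a_0a)$ we get $(a-1)\cdot\delta(a_0)=(a_0-1)\cdot\delta(a)$. Taking $p$-parts gives $\lambda(a_0)z_a=\lambda(a)z_{a_0}$. So (10) holds with $z=\lambda(a_0)^{-1}z_{a_0}$.

If $nz=0$, then $A$ fixes $nd_p$ by (10). Thus $nd_p\in D_0$ and $q\mid n$. So $z$ has order $q$.

Finally, $\mu(z_{a_0})=\chi(a_0)-1=c\lambda(a_0)$, and
$$g\cdot z_{a_0}=(a_0-1)\cdot(g\cdot d_p)=\chi(g)z_{a_0}.$$
Dividing both equations by $\lambda(a_0)$ completes the proof. ∎

**Lemma 5.** *There is an element $h\in A$ of order $q$ with $\lambda(h)=c(1-s)$.*

*Proof.* The cyclic group $\langle z\rangle$ is normal in $G$, and hence so is $\langle z\rangle\cap Y$. Thus $\langle z\rangle\cap Y=1$.

Since $G=AY$, there is an integer $n\ge 0$ with $h=zy^n\in A$. By (7) and Lemma 4, $\lambda(h)=\lambda(z)=c(1-s)$. By (8), $\chi(y^n)=\chi(h)$ is represented by the integer
$$r=1+c^2(1-s).$$
We have $r\equiv1\pmod p$ by (9). If $p=2$, then $r\equiv1\pmod4$ because $c$ is even.

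By (1), $h^t=(N_t(r)z)\,y^{nt}$ for $t\ge1$. Using $A\cap Y=\langle z\rangle\cap Y=1$ and Lemma 1(a), we get
$$h^t=1\iff h^t\in Y\iff N_t(r)z=0\iff q\mid t.\qquad∎$$

In particular, $p$ divides $|A|$. With $e$ and $f$ as in the introduction, we have $j\le e$.

## 4. The upper bound

We keep the notation of Section 3 and show that $o_p$ divides $w_p(A)$.

**Proposition 6.** *If $p$ is odd, then $o_p\mid w_p(A)$.*

*Proof.* Suppose first that $p\nmid c$. By (9), $s\equiv1\pmod p$, so $o_p\mid p^{e-1}$. By (8), $\chi(a_0)\not\equiv1\pmod p$. Thus $A$ has a non-trivial homomorphism to $\mathbb Z_p^\times$, and $\gcd(p-1,|A|)>1$. If $e\ge2$, then $w_p(A)=\phi(p^e)$, and if $e=1$, then $o_p=1$. The claim follows in both cases.

Now suppose that $p\mid c$. Since $o_p\mid\phi(p^j)$ and $j\le e$, it suffices to show that $j=e$ implies $f=e$.

Assume $j=e$ and put $n=p^{e-1}$. By (8), $\chi(a)\equiv1\pmod p$ for all $a\in A$. Since $\lambda(a_0)$ is a unit and $p$ divides $\lambda(h)$, equation (7) and Lemma 1(a) give
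$$\lambda(a_0^n)\ne0,\qquad\lambda(h^{nt})=0\quad\text{for all }t\ge0.$$
So $a_0^n\notin\langle h^n\rangle$, while $h^n\ne1$. The subgroup of $p^{e-1}$-th powers in $A_p$ therefore has order greater than $p$. This means that $f=e$. ∎

**Proposition 7.** *If $p=2$, then $o_2\mid w_2(A)$.*

*Proof.* Recall that $c$ is even and $a_0\in A_2$. Let $\zeta=(q/2)z$. This is the unique involution of the normal subgroup $\langle z\rangle$, so it is central in $G$.

If $a\in A$ has odd order $n$, then $0=\lambda(a^n)=N_n(\chi(a))\lambda(a)$ with $N_n(\chi(a))$ odd, so $\lambda(a)=0$. Hence
$$\lambda(b_2)=\lambda(b)=s-1.$$
Let $l$ be an odd integer representing $\lambda(a_0)$, and write
$$\delta(a_0)_2=l\,d_2+\xi,\qquad\xi\in D_2\cap A.$$
By (7), $\lambda(\xi)=(1-s)\mu(\xi)=0$.

*Step 1: an identity, and the bound $j\le e-1$.* For $a\in A$ and $x\in D_2$, equations (7) and (10) give
$$a^i\cdot x=x+N_i(\chi(a))\lambda(a)\mu(x)z.$$
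Sum over $0\le i<m$. By Lemma 1(b), $M_m(\chi(a))\equiv q/2\pmod q$, so
$$N_m(a)\cdot x=mx+\lambda(a)\mu(x)\zeta.$$

First take $a=b$ and $x=d_2$. Since $\lambda(b)$ is even, the first identity in (5) yields $md_2=b_2^{-m}$.

Next take $a=a_0$ and $x=\delta(a_0)_2$. By (2), the left side is $\delta(a_0^m)_2$. The right side is $lm\,d_2+m\xi+\zeta$. In multiplicative notation we have proved
$$\delta(a_0^m)_2=b_2^{-lm}\,\xi^m\,\zeta.\tag{11}$$

If $j=e$, then $a_0^m=b_2^m=\xi^m=1$, and (11) gives $\zeta=1$, a contradiction. Hence $j\le e-1$.

From now on we may assume $o_2>1$. Then $j\ge2$ and $e\ge3$.

*Step 2: if $A_2$ is cyclic, then $j\le e-2$.* Otherwise $j=e-1$, and $\langle h\rangle$ is the unique subgroup of index $2$ in $A_2$. It is therefore the kernel of $\lambda$ modulo $2$ on $A_2$, so $b_2=h^t$ for some $t\ge0$. By (7) and Lemma 5,
$$s-1\equiv N_t(\chi(h))\,c\,(1-s)\pmod q.$$
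Since $c$ is even, this forces $s\equiv1\pmod q$, contrary to $o_2>1$.

*Step 3: if $j=2$, then $A_2$ is neither $\mathbb Z_8\times\mathbb Z_2^{\,\beta}$ $(\beta\ge0)$ nor $\mathbb Z_{16}$.* Here $v_2(m)=2$ and $s\equiv3\pmod4$. Since $c=N_k(s)$ is even, $k$ is even. Hence $1+s$ divides $c$, and $4\mid c$. By (7) and (8), $\lambda:A_2\to\mathbb Z_4$ is a homomorphism, with
$$\lambda(a_0)=\pm1,\qquad\lambda(b_2)=2,\qquad\lambda(\xi)=0.$$
Also $\mu(z)=c=0$ in $\mathbb Z_4$. Thus $z$ is an element of $A_2$ of order $4$, and $\zeta=z^2$.

Suppose that $A_2\cong\mathbb Z_8\times\mathbb Z_2^{\,\beta}$. The elements of order at most $4$ form a subgroup of index $2$. Each is the product of a square and an element of order at most $2$, so $\lambda$ is even on this subgroup. It is therefore exactly the kernel of $\lambda$ modulo $2$. Hence $b_2^4=\xi^4=1$, and the right side of (11) is $\zeta$. On the other hand, $\zeta$ is the only involution of $A_2$ that is a square, so $a_0^m\in\langle\zeta\rangle$. As $\zeta$ is central, the left side of (11) is $1$. This is a contradiction.

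Suppose that $A_2\cong\mathbb Z_{16}$. Then $a_0$ has order $16$, $b_2$ has order $8$, and $\xi^4=1$. The right side of (11) is $\zeta^2=1$. But $a_0^m$ has order $4$, so $a_0^m=z^{\pm1}$. Since $y$ inverts $z$, the left side is $z^{\pm2}=\zeta$. This is again a contradiction.

*Conclusion.* If $j\ge3$, then $o_2$ divides $2^{j-2}$, the exponent of $\mathbb Z_q^\times$. This divides $w_2(A)$ by Steps 1 and 2.

If $j=2$, then $o_2=2$. The only groups $A_2$ with $e\ge3$ and $w_2(A)=1$ are those excluded in Step 3. So again $o_2\mid w_2(A)$. ∎

## 5. Constructions

We first show how to transfer a period to a larger group.

**Lemma 8.** *Let $B$, $C$ and $F$ be abelian groups, and let $\eta:F\to C$ be a surjective homomorphism. Let $\sigma$ be a skew morphism of $B\times C$ that maps each coset of $B$ to itself. Then $B\times F$ has a skew morphism of period $\omega(\sigma)$.*

*In particular, taking $C=1$, every period that occurs for $B$ occurs for $B\times F$.*

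*Proof.* Put $U=B\times C$, and let $\varepsilon:U\to C$ be the projection. The group
$$H=\{(u,x)\in U\times F:\varepsilon(u)=\eta(x)\}$$
is isomorphic to $B\times F$. Since $\varepsilon\circ\sigma=\varepsilon$, the map $\psi(u,x)=(\sigma(u),x)$ permutes $H$. The projection $H\to U$ is onto, so $|\psi|=|\sigma|$. The function $(u,x)\mapsto\pi(u)$ is a power function for $\psi$, so the periods agree. ∎

All but one of our examples are affine maps on groups of units.

**Lemma 9.** *Let $R$ be a finite commutative ring with identity, let $U\le R^\times$, and let $s\in R^\times$. Let $I$ be the ideal generated by $\{u-1:u\in U\}$, and let $J$ be its annihilator. Put*
$$\sigma(x)=1+s(x-1).$$
*Suppose that, for every $u\in U$, we have $\sigma(u)\in U$ and $u\sigma(u)^{-1}$ is congruent modulo $J$ to a power of $s$.*

*Then $\sigma$ is a skew morphism of $U$. Its period is the order of multiplication by $s$ on the ideal $(s-1)I^2$.*

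*Proof.* The map $\sigma$ is injective and fixes $1$, and $\sigma^n(x)=1+s^n(x-1)$. Hence $\sigma^n=\sigma^{n'}$ on $U$ if and only if $s^n\equiv s^{n'}\pmod J$.

Choose $\pi(u)$ with $s^{\pi(u)}\equiv su\sigma(u)^{-1}\pmod J$. For $x\in U$,
$$\sigma(u)\sigma^{\pi(u)}(x)=\sigma(u)+su(x-1)=\sigma(ux).$$
So $\sigma$ is a skew morphism with power function $\pi$. Furthermore,
$$s^{-\pi(u)}\equiv1-(s-1)(su)^{-1}\pmod J.$$
Thus $\pi(u)\equiv\pi(u')\pmod{|\sigma|}$ if and only if $(s-1)(u'-u)\in J$. Since $\sigma^t(u)-u=(s^t-1)(u-1)$, we have $\pi\circ\sigma^t=\pi$ if and only if $(s^t-1)(s-1)I^2=0$. ∎

**Proposition 10.** *Let $p$ be an odd prime and let $e\ge1$. Each group in the table has a skew morphism with the stated period. In (b) and (d), it maps each coset of the first factor to itself.*

| | Group | Condition | Period |
|---|---|---|---|
| (a) | $\mathbb Z_{p^e}$ | | $\phi(p^{e-1})$ |
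| (b) | $\mathbb Z_{p^e}\times\mathbb Z_\ell$ | $\ell$ a prime dividing $p-1$ | $p^{e-1}$ |
| (c) | $\mathbb Z_{2^e}$ | $e\ge4$ | $2^{e-4}$ |
| (d) | $\mathbb Z_{2^e}\times\mathbb Z_2$ | $e\ge3$ | $2^{e-3}$ |
| (e) | $\mathbb Z_{p^e}\times\mathbb Z_{p^e}$ | | $\phi(p^e)$ |
| (f) | $\mathbb Z_8\times\mathbb Z_{4n}$ | $n\in\{1,2\}$ | $2$ |

*Proof.* In (a)–(e) we apply Lemma 9.

(a) Take $R=\mathbb Z_{p^{e+1}}$ and $U=1+pR\cong\mathbb Z_{p^e}$, and let $s$ generate $R^\times$. The hypotheses clearly hold. Here $I=pR$ and $s-1$ is a unit. So $(s-1)I^2=p^2R\cong\mathbb Z_{p^{e-1}}$, on which $s$ has order $\phi(p^{e-1})$.

(b) Take $R=\mathbb Z_{p^{e+1}}$ and $s=1+p$. Let $U=(1+pR)\times C$, where $C\le R^\times$ has order $\ell$. Since $\sigma(u)\equiv u\pmod p$, the map $\sigma$ preserves each coset of $1+pR=\langle s\rangle$. So the hypotheses hold. Here $I=R$, and $s$ has order $p^{e-1}$ on $(s-1)I^2=pR\cong\mathbb Z_{p^e}$.

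(c) and (d). Take $s=5$. For (c) use
$$R=\mathbb Z_{2^{e+2}},\qquad U=\{u:u\equiv1,3\ (\mathrm{mod}\ 8)\}=\langle3\rangle\cong\mathbb Z_{2^e}.$$
For (d) use
$$R=\mathbb Z_{2^{e+3}},\qquad U=(1+8R)\times\{\pm1\}\cong\mathbb Z_{2^e}\times\mathbb Z_2.$$
In both cases $\sigma(u)=u+4(u-1)\equiv u\pmod8$. Thus $\sigma$ preserves each coset of $1+8R\le\langle5\rangle$, and the hypotheses hold.

Here $I=2R$, so $(s-1)I^2=16R$. This is isomorphic to $\mathbb Z_{2^{e-2}}$ in (c) and to $\mathbb Z_{2^{e-1}}$ in (d). The orders of $5$ on these groups are $2^{e-4}$ and $2^{e-3}$, respectively.

(e) Put $q=p^e$, and choose $\theta\in\mathbb Z_q^\times$ of order $p-1$. Take
$$R=\mathbb Z_q[X]/(X^3-pX^2),\qquad U=1+XR,\qquad s=\theta(1+X).$$
The element $X$ is nilpotent, so $U$ is a group of order $q^2$. We have $I=XR$ and $\sigma(U)=U$.

Let $Z=X^2-pX$. Then $XZ=0$ and $Z^2=0$. So $Z\in J$, and $U_0=1+ZR=\langle1+Z\rangle$ is cyclic of order $q$. By induction,
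$$(1+X)^n\equiv1+N_n(1+p)X\pmod{ZR}.$$
By Lemma 1(a), $1+X$ has order $q$ modulo $U_0$. Moreover,
$$(1+X)^q=1+qX+\sum_{i=2}^q\binom qi p^{i-2}X^2=1,$$
because $v_p\binom qi=e-v_p(i)$, and $v_p(i)\le i-2$ for $i\ge2$ and odd $p$. Hence
$$U=\langle1+X\rangle\times U_0\cong\mathbb Z_q\times\mathbb Z_q.$$

The orders of $\theta$ and $1+X$ are coprime, so $1+X\in\langle s\rangle$. Every element of $U$ is therefore congruent modulo $J$ to a power of $s$, and the hypotheses hold.

Finally, $s-1$ is a unit, so $(s-1)I^2=\mathbb Z_qX^2$. On this ideal $s$ acts as multiplication by $\theta(1+p)$, which has order $\phi(q)$.

(f) We use a quadratic map, in the spirit of [9] and [4, Theorem 5.10]. In additive notation, define
$$\sigma(x,u)=\Bigl(-x,\;-u+n\binom x2\Bigr).$$
This is a well-defined permutation fixing $(0,0)$, because $\binom x2$ modulo $4$ depends only on $x$ modulo $8$. Since $\binom{-x}2=\binom x2+x$, we have $\sigma^2(x,u)=(x,u+nx)$. So $|\sigma|=8$.

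Using $\binom{x+x'}2=\binom x2+\binom{x'}2+xx'$, we find
$$\sigma(x+x',u+u')-\sigma(x,u)=\Bigl(-x',\;-u'+n\binom{x'}2+nxx'\Bigr)=\sigma^{1-2x}(x',u').$$
Thus $\sigma$ is a skew morphism with $\pi(x,u)=1-2x\in\mathbb Z_8$. Since $\sigma$ replaces $x$ by $-x$, its period is $2$. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* By (6) and Propositions 6 and 7, every period divides the least common multiple of the numbers $w_p(A)$. It remains to show that each $w_p(A)$ divides $\Omega(A)$.

Write $A=\mathbb Z_{p^e}\times F$. We transfer the examples of Proposition 10 to $A$ by Lemma 8.

Let $p$ be odd.

* Example (a) always gives the period $\phi(p^{e-1})$.
* If $f=e$, then (e) gives the period $\phi(p^e)$.
* Suppose that $e\ge2$ and a prime $\ell$ divides $\gcd(p-1,|A|)$. Then $F$ maps onto $\mathbb Z_\ell$, so (b) gives the period $p^{e-1}$. Hence $\Omega(A)$ is divisible by $\operatorname{lcm}(\phi(p^{e-1}),p^{e-1})=\phi(p^e)$.

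Let $p=2$. We may assume $w_2(A)>1$, so one of the following holds.

* We have $f=0$ and $e\ge5$. Then (c) gives the period $2^{e-4}$.
* We have $f\ge1$ and $e\ge4$. Then $F$ maps onto $\mathbb Z_2$, so (d) gives the period $2^{e-3}$.
* We have $e=3$ and $f\in\{2,3\}$. Then (f) gives the period $2$.

This proves the formula. If $A$ is a $p$-group, then $\gcd(p-1,|A|)=1$. In each remaining case a single skew morphism above has period $w_p(A)$, or else $w_p(A)=1$ and the identity does. ∎

*Proof of Theorem A.* All skew morphisms of $A$ are smooth if and only if $\Omega(A)=1$. By Theorem B, this holds if and only if $w_p(A)=1$ for every prime $p$ dividing $|A|$.

For odd $p$, this means $e=1$ and $f=0$, that is, $A_p\cong\mathbb Z_p$. For $p=2$, it means that $e\le2$, or that $e=3$ and $f\le1$, or that $e=4$ and $f=0$. These are the three families in the statement. ∎
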